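# A short proof of the sharp threshold for rainbow stackings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Defant and Kravitz determined, up to an additive constant, how many colours are needed for $m$ random edge-colourings of $K_n$ to have a rainbow stacking. Liu, Ma, Xiang and Yan then found the constant. We give a short, elementary and self-contained proof of both theorems. A direct count bounds the correlation between two stackings, and the AM–GM inequality reduces the second moment to an estimate for a single random permutation.

## 1. Introduction

Fix $m\ge 2$. Let $\chi_1,\dots,\chi_m$ be independent uniformly random colourings of the edges of $K_n$ with $r=r(n)\geq 1$ colours. A tuple $\sigma=(\sigma_1,\dots,\sigma_m)\in\mathfrak S_n^m$ is a *rainbow stacking* if, for every edge $e$, the colours
$$\chi_1(\sigma_1^{-1}(e)),\ \dots,\ \chi_m(\sigma_m^{-1}(e))$$
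are distinct. Asymptotic notation refers to $n\to\infty$, implied constants may depend on $m$, and *whp* means with probability tending to $1$. Put
$$N=\binom n2,\qquad r_0=\frac{mN}{2\log(n!)},$$
and let $\omega(n)$ be any function tending to infinity.

### Known results

**Theorem A** (Alon, Defant and Kravitz [1]). *If $r\le r_0-\frac{\omega(n)}{(\log n)^2}$, then whp there is no rainbow stacking. If*
$$r\ge r_0+\frac{2m-1}{3}+\frac{m}{2\log n}+\frac{\omega(n)}{(\log n)^2},$$
*then whp there is one.*

The best known result is the following sharpening, which contains Theorem A.

**Theorem B** (Liu, Ma, Xiang and Yan [4]). *If $r\le r_0+\frac{2m-1}{6}-\frac{\omega(n)}{(\log n)^2}$, then whp there is no rainbow stacking. If $r\ge r_0+\frac{2m-1}{6}+\frac{\omega(n)}{(\log n)^2}$, then whp there is one.*

### What is new

Our contribution is a simpler proof of Theorems A and B. The threshold itself is not new. Let
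$$p_s=\prod_{i=1}^{s-1}\Big(1-\frac ir\Big)$$
be the probability that $s$ independent random colours are distinct, and put
$$\mu=(n!)^{m-1}p_m^N .$$
We prove the threshold in the following form. A Taylor expansion (Section 5) turns it into Theorem B, and hence Theorem A.

**Theorem 1.** *If $\mu\to0$, then whp there is no rainbow stacking. If $\mu\to\infty$, then whp there is one.*

Like [1] and [4], we use the second moment method. It has two substantial steps, and we simplify both.

1. **The probability that two given tuples are both rainbow stackings.** In [1] this is bounded by an entropy argument, averaged over the orderings of the $m$ colourings. The sharper bound in [4] combines a triangle count with Fadnavis's expansion of the chromatic polynomial, which rests on bounds for complex chromatic roots. We get the sharp bound by revealing one colour at a time (Lemma 2).

2. **The sum over pairs of tuples.** Both papers extract a maximum spanning tree from the $\binom m2$ pairwise overlaps. They then estimate a constrained sum over $2(m-1)$ parameters by interpolating with the gamma function and optimising in several variables. In [4], the region near the identity needs a further analysis. We use one application of AM–GM, after which the average factorises. What remains is a sum in one variable that does not involve $m$ (Lemma 3).

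Several ingredients come from [1]: the first moment argument, the bound on accidental colour coincidences in Lemma 2, the case $a=b$, $c=0$ of identity (2), and the count of permutations and the comparison with endpoint terms in Lemma 3. All are proved below. Counting colourings through the expected number of colours available at the next vertex is a standard device, familiar from Rosenfeld's counting method [5]. Writing a dependent sum as an average of independent sums and applying convexity goes back to Hoeffding [2, Section 5]; see also Janson [3].

## 2. Two partitions

Colour the elements of a finite set $V$ independently and uniformly with $r$ colours. For a partition $\mathcal A$ of $V$, let $R_{\mathcal A}$ be the event that no block of $\mathcal A$ contains two elements of the same colour.

**Lemma 2.** *Let $\mathcal A$ and $\mathcal B$ be partitions of $V$ into blocks of size at most $m$. Let $\mathcal C$ be their common refinement, whose blocks are the nonempty sets $A\cap B$ with $A\in\mathcal A$ and $B\in\mathcal B$. If $r>2m$, then*
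$$\mathbb P(R_{\mathcal A}\cap R_{\mathcal B})\le(1+\delta)^{|V|}\,\frac{\mathbb P(R_{\mathcal A})\,\mathbb P(R_{\mathcal B})}{\mathbb P(R_{\mathcal C})},\qquad\text{where }\ \delta=\frac{2m^3}{(r-2m)^3}.$$

*Proof.* Order $V$ arbitrarily. For $v\in V$, let $S$ and $T$ be the sets of earlier elements in the $\mathcal A$-block and the $\mathcal B$-block of $v$, respectively. Write $a=|S|$, $b=|T|$ and $c=|S\cap T|$, suppressing the dependence on $v$. Then
$$\mathbb P(R_{\mathcal A})=\prod_v\Big(1-\frac ar\Big),\qquad \mathbb P(R_{\mathcal B})=\prod_v\Big(1-\frac br\Big),\qquad \mathbb P(R_{\mathcal C})=\prod_v\Big(1-\frac cr\Big).\tag{1}$$

Fix $v$, and condition on the event that, among the elements before $v$, no colour is repeated within a block of $\mathcal A$ or of $\mathcal B$. Given the colours of all the other earlier elements, the colour of any one earlier element is uniform on a set of at least $r-2m$ colours. So any two earlier elements have the same colour with probability at most $1/(r-2m)$.

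The set $S\cup T$ has $a+b-c$ elements. Two of them can have the same colour only if one lies in $S\setminus T$ and the other in $T\setminus S$. Hence the expected number of colours missing from $S\cup T$ is at most
$$r-(a+b-c)+\frac{(a-c)(b-c)}{r-2m}.$$
Compare this with the identity
$$r-(a+b-c)+\frac{(a-c)(b-c)}{r-c}=\frac{(r-a)(r-b)}{r-c}.\tag{2}$$
The first expression is larger by the factor
$$1+\frac{(a-c)(b-c)(2m-c)}{(r-a)(r-b)(r-2m)}\le1+\delta .$$
So the conditional probability that $v$ receives a colour missing from $S\cup T$ is at most
$$(1+\delta)\,\frac{(1-a/r)(1-b/r)}{1-c/r}.$$
The product of these conditional probabilities over all $v$ is $\mathbb P(R_{\mathcal A}\cap R_{\mathcal B})$. The lemma now follows from (1). ∎

## 3. One permutation

For $\pi\in\mathfrak S_n$, let $w(\pi)$ be the number of edges $e$ of $K_n$ with $\pi(e)=e$.

**Lemma 3.** *Let $q=q(n)\ge1$ satisfy $q^N/n!\to0$, and let $\pi\in\mathfrak S_n$ be uniformly random. Then $\mathbb E\,q^{w(\pi)}\to1$.*

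*Proof.* If $\pi$ has exactly $f$ fixed points and $t$ two-cycles, then $w(\pi)=\binom f2+t$. Choosing these cycles and permuting the other points arbitrarily shows that there are at most $n!/(f!\,2^t\,t!)\le n!/(f!\,t!)$ such permutations. Put $u_f=q^{\binom f2}/f!$. Then
$$0\le\mathbb E\,q^{w(\pi)}-1\le\sum_{f=0}^n\sum_{t=0}^\infty\frac{q^{\binom f2+t}-1}{f!\,t!}=\mathrm e^{q}\sum_{f=0}^nu_f-\mathrm e\sum_{f=0}^n\frac1{f!}.$$
The hypothesis gives $\log q=O((\log n)/n)$, so $q\to1$. It therefore suffices to show that $\sum_{f=0}^n u_f\to\mathrm e$.

Let $k=\lceil n^{1/3}\rceil$. Then $q^{\binom k2}\to1$, so
$$\sum_{f<k}u_f\to\mathrm e\qquad\text{and}\qquad nu_k\to0 .$$
At the other end, $u_n\to0$ by hypothesis. Since $\binom{n-1}2=(1-\frac2n)N$ and $n!\ge(n/\mathrm e)^n$, we also have
$$nu_{n-1}=\frac{n^2}{(n!)^{2/n}}\,u_n^{1-2/n}\le\mathrm e^2\,u_n^{1-2/n}\to0 .$$

Finally, $u_{f+1}/u_f=q^f/(f+1)$, so $u_{f+1}-u_f$ has the sign of $q^f-f-1$. This is a convex function of $f$ that vanishes at $0$, so once it is positive it stays positive. Thus the maximum of $u_f$ over any interval is attained at an endpoint, and
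$$\sum_{f=k}^nu_f\le n\max(u_k,u_{n-1})+u_n\to0 .\qquad∎$$

## 4. Proof of Theorem 1

Let $V=[m]\times\binom{[n]}2$, and give $(i,e)\in V$ the colour $\chi_i(e)$. A tuple $\sigma\in\mathfrak S_n^m$ partitions $V$ into $N$ blocks of size $m$, where $(i,e)$ and $(j,e')$ share a block if and only if $\sigma_i(e)=\sigma_j(e')$. Let $R_\sigma$ be the event that $\sigma$ is a rainbow stacking. It says that no colour is repeated within a block, so $\mathbb P(R_\sigma)=p_m^N$. The number $Z$ of rainbow stackings therefore has mean $(n!)^mp_m^N=n!\,\mu$.

**Nonexistence.** If $\sigma$ is a rainbow stacking, then so is $(\rho\sigma_1,\dots,\rho\sigma_m)$ for every $\rho\in\mathfrak S_n$. By Markov's inequality, $\mathbb P(Z>0)=\mathbb P(Z\ge n!)\le\mu$. This proves the first statement.

**Existence.** Suppose that $\mu\to\infty$, and let $n$ be large. Since $p_m\le \mathrm e^{-1/r}$, we have $1\le\mu\le n^{mn}\mathrm e^{-N/r}$, and so $r=\Omega(n/\log n)$. Thus $r>2m$, and the factor in Lemma 2 is
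$$(1+\delta)^{|V|}=\exp\big(O(n^2/r^3)\big)=1+o(1).$$

Put $q=p_m^{-1/(m-1)}\geq 1$. Then $q^N/n!=\mu^{-1/(m-1)}\to0$, so Lemma 3 applies to $q$. Moreover,
$$1/p_s\le q^{s(s-1)/m}\qquad(1\le s\le m).\tag{3}$$
This is trivial for $s=1$. For $s\ge2$, the quantity $-\log p_s/\binom s2$ is the weighted average of the numbers $-\frac1i\log(1-\frac ir)$ over $1\le i<s$, with weights $i$. These numbers increase with $i$, by convexity. So the average is largest at $s=m$, where it equals $\frac2m\log q$. This proves (3).

Now take $\sigma,\tau\in\mathfrak S_n^m$, and let $\mathcal C$ be the common refinement of their partitions. For $i\ne j$, the elements $(i,e)$ and $(j,e')$ share a block of $\mathcal C$ exactly when $e'=\sigma_j^{-1}\sigma_i(e)=\tau_j^{-1}\tau_i(e)$. The number of such pairs $(e,e')$ is
$$w_{ij}=w(\sigma_i^{-1}\sigma_j\tau_j^{-1}\tau_i).$$
Counting ordered pairs of distinct elements in a common block gives
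$$\sum_{C\in\mathcal C}|C|(|C|-1)=\sum_{i=1}^m\sum_{j\ne i}w_{ij}.$$
By (3) and the AM–GM inequality,
$$\frac1{\mathbb P(R_{\mathcal C})}=\prod_{C\in\mathcal C}\frac1{p_{|C|}}\le\Big(\prod_{i=1}^m\prod_{j\ne i}q^{w_{ij}}\Big)^{1/m}\le\frac1m\sum_{i=1}^m\prod_{j\ne i}q^{w_{ij}}.$$
Lemma 2 now gives, uniformly in $\sigma$ and $\tau$,
$$\frac{\mathbb P(R_\sigma\cap R_\tau)}{p_m^{2N}}\le\frac{1+o(1)}m\sum_{i=1}^m\prod_{j\ne i}q^{w_{ij}}.\tag{4}$$

Average (4) over independent uniformly random $\sigma$ and $\tau$. The left side becomes $\mathbb E[Z^2]/(\mathbb EZ)^2$. On the right, fix $i$ and condition on $\sigma$ and $\tau_i$. The $m-1$ permutations $\sigma_i^{-1}\sigma_j\tau_j^{-1}\tau_i$ with $j\ne i$ are then independent and uniform, because the $\tau_j$ are. Hence, by Lemma 3,
$$\frac{\mathbb E[Z^2]}{(\mathbb EZ)^2}\le(1+o(1))\big(\mathbb E\,q^{w(\pi)}\big)^{m-1}=1+o(1).$$
Chebyshev's inequality gives $\mathbb P(Z=0)\to0$. ∎

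## 5. Proof of Theorems A and B

Let $\gamma=(2m-1)/6$, and regard $p_m$ and $\mu$ as functions of a real variable $r$. As $r\to\infty$,
$$-\log p_m=\sum_{i=1}^{m-1}\Big(\frac ir+\frac{i^2}{2r^2}\Big)+O(r^{-3})=\binom m2\frac1{r-\gamma}+O(r^{-3}).$$
Take $r=r_0+\gamma+x$ with $|x|\le1$. Since $r_0=\Theta(n/\log n)$, we have $N/r^3\to0$. Also $\binom m2N=(m-1)\,r_0\log(n!)$. Therefore
$$\log\mu=(m-1)\log(n!)\Big(1-\frac{r_0}{r_0+x}\Big)+o(1)=x\cdot\frac{(m-1)\log(n!)}{r_0+x}+o(1).$$
The last fraction is positive and of order $(\log n)^2$. So for $x=\pm\min\{1,\ \omega(n)/(\log n)^2\}$ we get $\log\mu\to\pm\infty$.

The function $\mu$ is increasing for $r\ge m-1$ and vanishes at the integers $1\le r\le m-1$. Consequently $\mu\to0$ whenever $r\le r_0+\gamma-\omega(n)/(\log n)^2$, and $\mu\to\infty$ whenever $r\ge r_0+\gamma+\omega(n)/(\log n)^2$. Theorem 1 now gives Theorem B. Since $0<\gamma<(2m-1)/3$, Theorem A follows. ∎
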